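\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\thch}[2]{\vartheta\big[\begin{smallmatrix}#1\\#2\end{smallmatrix}\big]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
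\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{overview}[thm]{Overview}
\numberwithin{equation}{section}

\begin{document}
\title[Equations of all curves from their theta constants]{Equations of curves of every genus from their theta constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We express the equations of every smooth curve of genus $g\geqslant 2$, in every characteristic other than $2$, through its theta constants, using only linear algebra. The main ingredient is that the quartic tangent cones of second order theta divisors generate the ideal of a canonical curve in all degrees $\geqslant 8$, apart from one explicit exception in genus $4$. The bound $8$ is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Hanselman, Pieper and Schiavone \cite[Theorem 4.2]{HPS} recover a generic curve of genus $4$ from its algebraic theta constants, in characteristic $0$ or large, by means of arithmetic, square roots and linear algebra. Our aim is to remove the restrictions on the genus, on the curve and on the odd characteristic, and to do without the square roots. We prove the following (Theorem \ref{thm:main}).

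\begin{thm*}
Let $C$ be any smooth projective curve of genus $g\geqslant 2$ over an algebraically closed field of characteristic $\neq 2$. Equations for $C$ are given by explicit formulas in its theta constants, which involve only elementary arithmetic and the solution of linear systems. If $C$ is not hyperelliptic, at most six linear systems produce generators of its canonical ideal.
\end{thm*}

The formulas are listed in Section \ref{sec:formulas}. The hyperelliptic case is classical and is included for completeness.

\subsection{Theta constants}
Over $\CC$, the theta constants of $C$ are the values at $z=0$ of the Riemann theta functions of its Jacobian with half-integral characteristics. Mumford's theory \cite{Mum} defines them over all algebraically closed fields of characteristic $\neq2$, so the theorem covers the whole range in which they are available.

Suppose that $C$ is not hyperelliptic, and let $I$ be its canonical ideal. Riemann's relations are equations for the Jacobian whose coefficients are polynomials in the theta constants. Solving them to third order at the origin is a linear problem. It gives the linear term $H_\chi$ and the cubic term $G_\chi$ of the theta function with odd characteristic $\chi$. We then form the quartics
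\begin{equation}\label{eq:intro}
\sum_\chi c_\chi H_\chi G_\chi,\qquad\text{where}\quad \sum_\chi c_\chi H_\chi^2=0 .
\end{equation}
They generate an ideal $J\subset I$. Most of the article is devoted to the following statement (Theorem \ref{thm:eight}).

\begin{thm*}
We have $J_d=I_d$ for all $d\geqslant 8$, unless $g=4$ and $C$ lies on a quadric cone. In that case $J_d$ consists, for $d\geqslant 8$, of the elements of $I_d$ vanishing at the vertex. For every non-hyperelliptic curve of genus $4$ we have $J_7\neq I_7$.
\end{thm*}

Since $I$ is prime, it follows that a quadric $Q$ contains $C$ exactly when $x_1^6Q\in J_8$, where $x_1$ is a coordinate. This is a linear condition on $Q$. A similar condition gives the cubics.

\subsection{Motivation}
The curves that one wants to construct from their Jacobians are usually special, or are defined over a given finite field. A theorem about generic curves in large characteristic gives no guarantee for them. The ways in which the formulas of \cite{HPS} can fail are listed in \cite[\S4.2]{HPS}. Two obstacles in higher genus are described in \cite[\S6]{HPS}: Jacobi's derivative formula is not available for $g\geqslant6$, and the equations coming from the Prym variety become quadratic for $g\geqslant 7$. Our method uses neither Jacobi's formula nor Prym varieties.

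\subsection{Previous work}
Formulas in the theta constants are due to Rosenhain in genus $2$, to Aronhold and Weber for plane quartics, to Takase \cite{Tak} for hyperelliptic curves (see also \cite{Gua}), and to \cite{HPS} for generic curves of genus $4$. Starting from the theta hyperplanes, Lehavi \cite{Le4,Le5} reconstructs generic curves of genus $4$ and $5$. \c{C}elik and Lehavi \cite{CL} treat generic complex curves of genus $6$ and $7$ by saturating a different ideal of quartics. The method of Kempf and Schreyer \cite{KS} starts from a singular point of the theta divisor, which must be found by solving non-linear equations.

The quartics \eqref{eq:intro} are the tangent cones of the linear system $\Gamma_{00}$ of van Geemen and van der Geer \cite{GG}. They also occur in Dubrovin's work on the KP equation \cite{Dub}. Over $\CC$, the base loci of $\Gamma_{00}$ and of these quartics were determined by Welters \cite{Wel} and Beauville--Debarre \cite{BD}, and their scheme structures by Izadi \cite{Iza}. Agostini, \c{C}elik and Eken \cite{ACE} compute the quartics numerically from a period matrix of any genus, using fourth derivatives of theta functions. They find quadrics by searching for squares among the quartics, which is a non-linear problem.

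Our proof takes from van Geemen--Izadi \cite{GI}, Pauly--Previato \cite{PP} and Pauly \cite{Pau} the idea of producing elements of $J$ from rank two bundles. Over $\CC$, Propositions \ref{prop:nets} and \ref{prop:squares} are essentially theirs, and \cite[\S7]{PP} studies the trigonal case. We give proofs valid in every characteristic $\neq 2$. To our knowledge, the degree bound and the resulting linear formulas are new even over $\CC$.

\subsection{Structure of the article}
Section \ref{sec:prelim} collects what we need about theta functions and canonical curves. In Section \ref{sec:recon} we compute $J$ and compare it with $I$. Section \ref{sec:formulas} assembles the formulas, and Section \ref{sec:examples} illustrates them in genus $4$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is algebraically closed of characteristic $\neq2$, and $C$ is a smooth connected projective curve of genus $g\geqslant2$ over $k$ with canonical bundle $K$. We put
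\[
V=\HH^0(K),\qquad S=\Sym V,\qquad A=\Pic^0(C).
\]
The cotangent spaces of $A$ are identified with $V$. A function vanishing to order $\geqslant n$ at $0\in A$ thus has a term of degree $n$, which lies in $S_n$. The same holds for sections of a line bundle, once its fiber at $0$ is trivialized. A product of vector spaces of forms or sections denotes the span of the products.

\subsection{Riemann's relations}
Let $\Theta\subset A$ be a symmetric theta divisor. Put $\Gamma=\HH^0(A,\cO(2\Theta))$, and let $\Gamma_0\subset\Gamma$ consist of the sections vanishing at $0$. Fix a symmetric theta structure on $\mathcal L=[2]^*\cO(\Theta)\cong\cO(4\Theta)$. It gives a basis $X_i$, $i\in(\ZZ/4)^g$, of $\HH^0(A,\mathcal L)$. With $\iu^2=-1$, the theta functions with characteristics are
\[
\thch ab=\sum_{i\equiv a \bmod 2}\iu^{\,i\cdot b}X_i,\qquad a,b\in\{0,1\}^g .
\]
Over $\CC$ this is the classical function with characteristic $(a/2,b/2)$, evaluated at $2z$. We also write $\vartheta_\chi$ with $\chi=(a,b)$, and call $\chi$ odd if $a\cdot b$ is odd. The theta constants are the values $\vartheta_\chi(0)$, which vanish for odd $\chi$. They determine the vector $t=(X_i(0))_i$ by
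\begin{equation}\label{eq:t}
t_i=2^{-g}\sum_{\substack{b\in\{0,1\}^g\\ i\cdot b\text{ even}}}(-1)^{i\cdot b/2}\,\thch{i\bmod 2}{b}(0).
\end{equation}
For $\rho\in\{0,1\}^g$ and $r,s\in\{0,1,2,3\}^g$ with $r\equiv s\bmod 2$, put
\[
P^\rho_{r,s}(X)=\sum_{u\in\{0,1\}^g}(-1)^{\rho\cdot u}X_{(r+s)/2+2u}\,X_{(r-s)/2+2u}.
\]

\begin{thm}[Mumford]\label{thm:mumford}${}$
\begin{enumerate}[(i)]
\item We have $[-1]^*X_i=X_{-i}$ and $t_i=t_{-i}$.
\item The $X_i$ embed $A$ in $\PP^{4^g-1}$ as the scheme-theoretic intersection of the quadrics
\begin{equation}\label{eq:riemann}
P^\rho_{r',s'}(t)\,P^\rho_{r,s}(X)-P^\rho_{r',s}(t)\,P^\rho_{r,s'}(X),\qquad r\equiv s\equiv r'\equiv s' \bmod 2 .
\end{equation}
\item The divisors of the $\vartheta_\chi$ are the pull-backs under $[2]$ of the $4^g$ symmetric theta divisors. There is a basis $Z_\sigma$, $\sigma\in(\ZZ/2)^g$, of $[2]^*\Gamma$ with
\[
\thch ab^2=\sum_\sigma(-1)^{\sigma\cdot b}Z_{\sigma+a}(0)\,Z_\sigma .
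\]
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) is the inverse formula of \cite[\S3]{Mum}. For (ii) see \cite[\S4]{Mum} and \cite{Kem89}. The first assertion of (iii) says that the $\vartheta_\chi$ are the eigenvectors for the lifted action of $A[2]$. The second is a case of the multiplication formula of \cite[\S3]{Mum}.
\end{proof}

\begin{lem}\label{lem:span}
The squares $\vartheta_\chi^2$ with $\chi$ odd span $[2]^*\Gamma_0$. In particular, every non-zero element of $\Gamma_0$ vanishes to even order at $0$.
\end{lem}
\begin{proof}
These squares lie in $[2]^*\Gamma_0$. By Theorem \ref{thm:mumford}(iii), for all $a$ and $\sigma$,
\[
\sum_{b:\ a\cdot b\text{ odd}}(-1)^{\sigma\cdot b}\thch ab^2=2^{g-1}\big(Z_{\sigma+a}(0)Z_\sigma-Z_\sigma(0)Z_{\sigma+a}\big).
\]
The right-hand sides span $[2]^*\Gamma_0$, since the $Z_\sigma(0)$ are not all zero. The last assertion holds because the $\vartheta_\chi^2$ are invariant under $[-1]$ and $[2]$ is \'etale.
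\end{proof}

\subsection{Theta functions of vector bundles}
Let $E$ be a vector bundle on $C$ with $h^0(E)=h^1(E)$. The cohomology of the family $E\otimes\alpha$, $\alpha\in A$, is computed by a map between two vector bundles of equal rank on $A$. Its determinant $\theta_E$ is a section, possibly zero, of a line bundle on $A$. This line bundle is multiplicative in exact sequences, so it depends only on the rank and the determinant of $E$.

For $\xi\in\Pic^{g-1}(C)$, the divisor of $\theta_\xi$ is the theta divisor $W_{g-1}-\xi$. The symmetric theta divisors come from the theta characteristics $\kappa$. Thus $\vartheta_\chi=[2]^*\theta_{\kappa_\chi}$ up to a scalar, for a bijection $\chi\mapsto\kappa_\chi$. If $E$ has rank $2$ and determinant $K$, comparison with $\kappa\oplus\kappa$ shows that $\theta_E$ is an element of $\Gamma$, defined up to a scalar. An example is
\[
s_\xi=\theta_\xi\,\theta_{K\otimes\xi^{-1}} .
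\]

\begin{lem}\label{lem:kempf}
Let $n=h^0(E\otimes\alpha)$. Near $\alpha$, the section $\theta_E$ is a unit times the determinant of an $n\times n$ matrix of functions vanishing at $\alpha$. The linear terms of the entries form the matrix of the pairing
\[
\HH^0(E\otimes\alpha)\times\HH^0(K\otimes E^\vee\otimes\alpha^{-1})\longrightarrow V.
\]
\end{lem}
\begin{proof}
This is the argument of Kempf \cite{Kem73}. After splitting off an isomorphism near $\alpha$, the map of vector bundles becomes an $n\times n$ matrix vanishing at $\alpha$. Its derivative along $v\in\HH^1(\cO_C)$ is the cup product with $v$ from $\HH^0(E\otimes\alpha)$ to $\HH^1(E\otimes\alpha)$. Now apply Serre duality.
\end{proof}

If $E$ has rank $2$ and determinant $K$, then $K\otimes E^\vee\cong E$ and the pairing is the wedge product.

\subsection{The canonical ideal}\label{subsec:petri}
From here until Section \ref{subsec:hyp}, the curve $C$ is not hyperelliptic. We embed it in $\PP^{g-1}$ by $K$ and write $I\subset S$ for its ideal.

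\begin{thm}[Noether--Enriques--Petri]\label{thm:petri}${}$
\begin{enumerate}[(i)]
\item The maps $S_d\to\HH^0(K^d)$ are surjective. If $g\geqslant4$, then $I$ is generated by $I_2$ and $I_3$.
\item If $g\geqslant5$ and $I$ is not generated by $I_2$, then $I_2$ generates the ideal of a smooth surface $Y$ of degree $g-2$. Either $Y$ is the Veronese surface and $C$ is a plane quintic, or $Y$ is a rational normal scroll whose ruling cuts out a $g^1_3$ on $C$.
\item If $D$ is a sum of $g-2$ general points, then $|K(-D)|$ is a pencil without base points.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite{SD}, where the characteristic is arbitrary. Part (iii) is the general position theorem. It applies because the tangent lines of $C$ have no common point \cite[Theorem IV.3.9]{Har}; see \cite[Lemma 1.1]{Rat}.
\end{proof}

We recall Petri's basis. Choose general points $p_1,\dots,p_g$ and a basis $\omega_1,\dots,\omega_g$ of $V$ with $\omega_i(p_j)=0$ exactly when $i\neq j$. Put $D=p_3+\dots+p_g$. By the base point free pencil trick $\omega_1V+\omega_2V$ has dimension $2g-1$ in $\HH^0(K^2)$, so
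\begin{equation}\label{eq:pencil}
\omega_1V+\omega_2V=\HH^0(K^2(-D)).
\end{equation}
Hence for distinct $i,j\geqslant3$ there is a quadric $Q_{ij}=Q_{ji}\in I_2$ with
\[
Q_{ij}\equiv\omega_i\omega_j \mod (\omega_1,\omega_2).
\]
These quadrics form a basis of $I_2$, because $\dim I_2=\binom{g-2}2$.

\subsection{The quartic tangent cones}
\begin{definition}
Let $\Gamma_{00}\subset\Gamma$ be the space of sections vanishing to order $\geqslant4$ at $0$. We denote by $J\subset S$ the ideal generated by their quartic terms.
\end{definition}

Let $\delta\colon C\times C\to A$ be the map $(p,p')\mapsto\cO(p-p')$, and let $\Delta$ be the diagonal. Riemann's theorem and the seesaw principle give
\[
\delta^*\cO(2\Theta)\cong(K\boxtimes K)(2\Delta).
\]
The map $\delta$ contracts $\Delta$ to $0$. On conormal bundles it induces the evaluation map $V\otimes\cO_C\to K$, up to sign. Consequently:
\begin{itemize}
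\item[$(*)$] If a function vanishes to order $\geqslant n$ at $0$, with term $F\in S_n$, then its pull-back vanishes to order $\geqslant n$ along $\Delta$, with coefficient $\pm F|_C\in\HH^0(K^n)$.
\end{itemize}

The next lemma is well known over $\CC$, where it is attributed to Fay (see \cite{GG,Wel}).

\begin{lem}\label{lem:fay}
We have $\delta^*s=0$ for all $s\in\Gamma_{00}$, and $J\subset I$. Moreover $\dim\Gamma_{00}=2^g-1-\binom{g+1}2$.
\end{lem}
\begin{proof}
We compare two linear maps $\gamma,\gamma'\colon\Gamma_0\to V\otimes V$. The first sends $s$ to its quadratic term, viewed as a symmetric tensor; its kernel is $\Gamma_{00}$. The second sends $s$ to $\delta^*s$, which vanishes doubly along $\Delta$ and so is a section of $K\boxtimes K$.

Let $W^\circ\subset W_{g-1}$ be the open set where $h^0(\xi)=1$. For $\xi\in W^\circ$ let $B\in|\xi|$ and $B'\in|K\otimes\xi^{-1}|$, and let $\omega_\xi\in V$ have divisor $B+B'$. By Lemma \ref{lem:kempf}, $\gamma(s_\xi)$ is a non-zero multiple of $\omega_\xi\otimes\omega_\xi$. The map $\xi\mapsto B+B'$ has finite fibers, so it dominates $|K|$. Hence $\gamma$ maps onto the symmetric tensors, which gives the dimension of $\Gamma_{00}$.

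By Bertini's theorem $B+B'$ is reduced for general $\xi$. The section $\delta^*s_\xi$ vanishes at $(p,p')$ as soon as $p$ or $p'$ lies in $B+B'$. Therefore $\gamma'(s_\xi)$ is a multiple of $\omega_\xi\otimes\omega_\xi$ for general $\xi$, and so for all $\xi\in W^\circ$. Write $\gamma'(s_\xi)=c(\xi)\gamma(s_\xi)$. The function $c$ is regular on $W^\circ$. It is constant, because the complement of $W^\circ$ in the projective variety $W_{g-1}$ has codimension $\geqslant2$.

The span of the $s_\xi$ with $\xi\in W^\circ$ contains $s_\xi$ for all $\xi\in W_{g-1}$, in particular for $\xi=\kappa_\chi$ with $\chi$ odd. By Lemma \ref{lem:span} it is $\Gamma_0$. Thus $\gamma'=c\gamma$, and $\delta^*$ kills $\Gamma_{00}$. The inclusion $J\subset I$ follows from $(*)$.
\end{proof}

If $\xi\in\Pic^{g-1}(C)$ has $h^0(\xi)=2$, let $Q_\xi\in I_2$ be the determinant of the multiplication map $\HH^0(\xi)\times\HH^0(K\otimes\xi^{-1})\to V$. Lemma \ref{lem:kempf}, applied to the two factors of $s_\xi$, gives
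\begin{equation}\label{eq:Qxi}
Q_\xi^2\in J .
\end{equation}

\section{Reconstructing the curve}\label{sec:recon}

\subsection{Finding the quartics}
Let $\Aff=k^{4^g}$ be the space with coordinates $X_i$. Let $\iota$ be its involution $X_i\mapsto X_{-i}$, with eigenspaces $\Aff^+$ and $\Aff^-$. Write $\sR(X)$ for the column of all quadrics \eqref{eq:riemann}, and put
\[
\sR(X,X')=\sR(X+X')-\sR(X)-\sR(X'),\qquad \sM=\sR(t,\,\cdot\,).
\]
Thus $\sM$ is the Jacobian matrix of $\sR$ at $t$. Its entries are cubic forms in the theta constants. The next lemma holds for hyperelliptic curves as well.

\begin{lem}\label{lem:jets}
The space $\Aff^-\cap\ker\sM$ has dimension $g$. Choose a basis $v_1,\dots,v_g$ of it and put $X^{(1)}=\sum x_nv_n$. Then the linear systems
\begin{equation}\label{eq:jets}
\sM X^{(2)}=-\sR(X^{(1)}),\qquad \sM X^{(3)}=-\sR(X^{(1)},X^{(2)})
\end{equation}
can be solved in turn, with $X^{(2)}\in\Aff^+\otimes k[x]_2$ and $X^{(3)}\in\Aff^-\otimes k[x]_3$, whichever solution of the first is chosen. For any solutions there is a formal trivialization of $\mathcal L$ at $0$, and a system of formal coordinates $x_1,\dots,x_g$, in which
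\[
(X_i)_i=t+X^{(1)}+X^{(2)}+X^{(3)}+(\text{terms of degree}\geqslant4).
\]
\end{lem}
\begin{proof}
Near $t$, the scheme $\sR=0$ is the affine cone over $A$. It is smooth there, with tangent space $\ker\sM$. The involution $\iota$ preserves the cone, fixes $t$, and acts by $-1$ on $\ker\sM/kt\cong T_0A$. So $\Aff^-\cap\ker\sM$ maps isomorphically onto $T_0A$.

Suppose that $t+X^{(1)}+\dots+X^{(n-1)}$ solves $\sR=0$ modulo terms of degree $\geqslant n$ and is invariant under $X(x)\mapsto\iota X(-x)$. The homogeneous terms $X^{(n)}$ that extend it by one order are the solutions of a linear system, which is \eqref{eq:jets} for $n=2,3$. By smoothness a solution exists. The set of solutions is stable under $(-1)^n\iota$, so averaging gives an invariant one. Continuing, we obtain a $k[[x]]$-point of the cone. Its image in $A$ induces an isomorphism on tangent spaces and therefore defines formal coordinates. The lift to the cone trivializes $\mathcal L$.
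\end{proof}

The coordinates $x_n$ give a basis of $V$, so that $S=k[x_1,\dots,x_g]$. For odd $\chi=(a,b)$ define
\begin{equation}\label{eq:HG}
H_\chi=\sum_{i\equiv a\bmod 2}(-1)^{\frac{i\cdot b-1}2}X^{(1)}_i,\qquad
G_\chi=\sum_{i\equiv a\bmod 2}(-1)^{\frac{i\cdot b-1}2}X^{(3)}_i .
\end{equation}
The linear form $\vartheta_\chi$ vanishes on $\Aff^+$. Hence $\vartheta_\chi=\iu(H_\chi+G_\chi)$ up to terms of degree $\geqslant4$.

\begin{prop}\label{prop:J4}
The space $J_4$ consists of the quartics $\sum c_\chi H_\chi G_\chi$ for which $\sum c_\chi H_\chi^2=0$. Here $\chi$ runs over the odd characteristics and $c_\chi\in k$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:span}, the elements of $[2]^*\Gamma_0$ are the sections
\[
-\sum c_\chi\vartheta_\chi^2=\sum c_\chi H_\chi^2+2\sum c_\chi H_\chi G_\chi+(\text{terms of degree}\geqslant5).
\]
Pulling back by $[2]$ preserves the order of vanishing at $0$ and multiplies a leading term of degree $n$ by $2^n$.
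\end{proof}

\subsection{The conormal bundle}
We first compare $J$ with $I$ modulo $I^2$. Let $N^\vee$ be the conormal bundle of $C\subset\PP^{g-1}$ and $\cP$ the bundle of first order principal parts of $K$. There are exact sequences
\[
0\to K^2\to\cP\to K\to0,\qquad 0\to N^\vee(1)\to V\otimes\cO_C\xrightarrow{\,j\,}\cP\to0 .
\]
The class of $F\in I_d$ in $\HH^0(N^\vee(d))$ is $dF=\sum_n x_n\otimes(\partial F/\partial x_n)|_C$. Since $\det\cP=K^3$, we can define
\[
\beta\colon\ext3V\otimes\cO_C\to N^\vee(4),\qquad w_1\wedge w_2\wedge w_3\mapsto\sum_{\text{cyclic}}w_1\otimes(jw_2\wedge jw_3).
\]

\begin{prop}\label{prop:nets}
For every $\lambda\in\ext3V$ there is a quartic $\Phi\in J_4$ with $d\Phi=\beta(\lambda)$.
\end{prop}
\begin{proof}
By linearity we may take $\lambda=w_1\wedge w_2\wedge w_3$ with $W=\langle w_1,w_2,w_3\rangle$ general. Then $W$ generates $K$, and the general projection $\phi\colon C\to\PP^2$ that it defines is birational onto its image. Moreover $W\otimes V\to\HH^0(K^2)$ is surjective. Indeed, this is an open condition, and by \eqref{eq:pencil} it holds for $\langle\omega_1,\omega_2,\omega_3+\dots+\omega_g\rangle$.

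Following \cite{GI}, define a bundle of rank $2$ and determinant $K$ by
\[
0\to K^{-1}\to W^\vee\otimes\cO_C\to E\to0 .
\]
The surjectivity above and Serre duality give $\HH^0(E)=W^\vee$. So $\theta_E$ vanishes to order $\geqslant3$ at $0$, and it lies in $\Gamma_{00}$ by Lemma \ref{lem:span}. Let $\Phi$ be its quartic term.

In a local trivialization of $\cO(2\Theta)$, regard the differential of $\theta_E$ as a function with values in $V$. Since $\delta^*\theta_E=0$, the pull-backs of these functions glue to a section $\tau$ of $V\otimes(K\boxtimes K)(2\Delta)$. By $(*)$ it vanishes to order $\geqslant 3$ along $\Delta$. Thus $\tau$ is a section of $V\otimes(K\boxtimes K)(-\Delta)$, and its restriction to $\Delta$ is $d\Phi$ up to a non-zero constant. A second section of this bundle is
\[
\tau'(p,p')=\det\begin{pmatrix}w_1&w_2&w_3\\ w_1(p)&w_2(p)&w_3(p)\\ w_1(p')&w_2(p')&w_3(p')\end{pmatrix}.
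\]
It restricts to $\pm\beta(\lambda)$ on $\Delta$. It has only finitely many zeros, as $\phi$ is birational onto its image.

We compare the two at a point with $\phi(p)\neq\phi(p')$. The space $\HH^0(E(-p))$ is spanned by a vector $e_p\in W^\vee$ representing $\phi(p)$. By Riemann--Roch $h^0(E(p))=2+h^0(E(-p))=3$, so $\HH^0(E(p))=\HH^0(E)$. It follows that
\[
\HH^0(E(p-p'))=ke_{p'},\qquad \HH^0(E(p'-p))=ke_p .
\]
By Lemma \ref{lem:kempf}, $\tau(p,p')$ is a non-zero multiple of $e_p\wedge e_{p'}$. This is a non-zero element of $W$ vanishing at $p$ and $p'$, so it is proportional to $\tau'(p,p')$.

Hence $\tau=c\tau'$ for a non-zero function $c$ which is regular outside a finite subset of $C\times C$. Such a function is constant. Restricting to $\Delta$ and rescaling $\Phi$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:modI2}
If $g\geqslant4$ and $d\geqslant8$, then $I_d=J_d+(I^2)_d$.
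\end{prop}
\begin{proof}
We use that $\HH^1(K^n)=0$ for $n\geqslant2$ and that $\HH^1$ is right exact on a curve.

We first show that $J_d\to\HH^0(N^\vee(d))$ is surjective. Contraction with $\cP^\vee\subset V^\vee\otimes\cO_C$ gives the following part of a Buchsbaum--Rim complex:
\begin{equation}\label{eq:BR}
\ext4V\otimes\cP^\vee\longrightarrow\ext3V\otimes\cO_C\xrightarrow{\ \beta\ }N^\vee(4)\longrightarrow0 .
\end{equation}
To see that it is exact, write $V=V'\oplus V''$ at a point of $C$, with $V'=\ker j$ and $\dim V''=2$. Then $\beta$ is the projection onto $V'\otimes\ext2V''$, and the image of the contraction is $\ext3V'\oplus(\ext2V'\otimes V'')$.

The bundle $\cP^\vee(d-4)$ is filtered by $K^{d-5}$ and $K^{d-6}$, so its $\HH^1$ vanishes. The same then holds for $(\ker\beta)(d-4)$. Thus $\ext3V\otimes\HH^0(K^{d-4})$ maps onto $\HH^0(N^\vee(d))$. Proposition \ref{prop:nets} and Theorem \ref{thm:petri}(i) give the surjectivity.

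It remains to show that the kernel of $I_d\to\HH^0(N^\vee(d))$ lies in $I^2$. Let $F_\bullet$ be the minimal free resolution of $S/I$ over $S$, and let $\cF_\bullet$ be the restriction to $C$ of the associated complex of sheaves. By Theorem \ref{thm:petri}(i) we have $\HH^0(\cF_n(d))=(F_n/IF_n)_d$. Therefore $(I/I^2)_d$ is the cokernel of $\HH^0(\cF_2(d))\to\HH^0(\cF_1(d))$. Define $\mathcal Z$ by the exact sequence
\[
0\to\mathcal Z\to\cF_2\to\cF_1\to N^\vee\to0 .
\]
Then $(I/I^2)_d$ injects into $\HH^0(N^\vee(d))$ provided that $\HH^1(\mathcal Z(d))=0$.

As $C$ is smooth, the second homology of $\cF_\bullet$ is $\mathcal{T}\!or_2(\cO_C,\cO_C)=\ext2N^\vee$. So there is an exact sequence
\[
\cF_3\to\mathcal Z\to\ext2N^\vee\to0 .
\]
The ideal $I$ is $4$-regular, by Theorem \ref{thm:petri}(i) and $\HH^1(K^2)=0$. Hence $F_3$ is generated in degrees $\leqslant6$, and $\cF_3(6)$ is globally generated. So is $(\ext2N^\vee)(6)$, because $I$ is generated in degrees $\leqslant3$. Since $d-6\geqslant2$, we get $\HH^1(\mathcal Z(d))=0$.
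\end{proof}

The next three sections deal with $I^2$.

\subsection{Curves cut out by quadrics}
The following proof is modelled on \cite[\S5]{PP}. It rests on the correspondence of Brivio and Verra \cite{BV} between quadrics of rank $\leqslant6$ and bundles of rank two.

\begin{prop}\label{prop:squares}
If $I$ is generated by $I_2$, then $I^2\subset J$.
\end{prop}
\begin{proof}
Here $g\geqslant5$. We use Petri's basis from Section \ref{subsec:petri}.

\emph{Step 1. If $B$ is a sum of $g-4$ general points and $L=K(-B)$, then $\Sym^2\HH^0(L)\to\HH^0(L^2)$ is injective.}
Injectivity is an open condition on the divisors $B$ with $h^0(L)=4$. Suppose that it fails for all of them. Taking $B=D-p_i-p_j$, we find a non-zero element of $I_2$ in the variables $\omega_1,\omega_2,\omega_i,\omega_j$. Reduction modulo $(\omega_1,\omega_2)$ shows that it is a multiple of $Q_{ij}$. So $Q_{ij}$ is singular at $p_3$ for all $i,j\geqslant4$. The remaining $g-3$ quadrics $Q_{3j}$ cannot span the conormal space at $p_3$, which has dimension $g-2$. This contradicts the hypothesis.

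We may thus assume that Step 1 applies to all the divisors $D-p_i-p_j$. Fix one of them, call it $B$, and put $L=K(-B)$. For $a,a'\in k^\times$, the sections
\[
w_1=\omega_1,\qquad w_2=\omega_2,\qquad w_3=a\omega_i+a'\omega_j
\]
generate $L$. They span a hyperplane $W$ in $\HH^0(L)$.

\emph{Step 2. If $Q\in I_2$ lies in the ideal $(w_1,w_2,w_3)$, then $Q^2\in J$.}
Let $\Lambda$ be the vector space of $l\in V^3$ such that $Q_l=\sum w_nl_n$ lies in $I_2$. Let $\mathcal M$ be the kernel of the map $\cO_C^3\to L$, $e_n\mapsto w_n$. By the Koszul complex, $\mathcal M\otimes L$ is generated by $m_1=w_2e_3-w_3e_2$ and its cyclic permutations $m_2,m_3$, subject to $\sum w_nm_n=0$. Sending $m_n$ to $l_n$ therefore identifies $\Lambda$ with $\Hom(\mathcal M,\cO(B))$. Pushing out the sequence $0\to\mathcal M\to\cO_C^3\to L\to0$ along $l$ gives
\[
0\to\cO(B)\to E_l\to L\to0,\qquad\det E_l=K .
\]
Let $s_0\in\HH^0(E_l)$ be the image of $1\in\HH^0(\cO(B))$, and let $s_n$ be the image of $e_n$. These four sections are independent, and $s_0\wedge s_n=w_n$. The relation $w_2s_3-w_3s_2=l_1s_0$ gives $s_2\wedge s_3=-l_1$, and similarly for the cyclic permutations. So the matrix $(s_m\wedge s_n)$ has Pfaffian $-Q_l$. By Lemma \ref{lem:kempf}, we have $Q_l^2\in J$ whenever $h^0(E_l)=4$.

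Let $\epsilon_l\in\Ext^1(L,\cO(B))=\HH^0(L^2)^\vee$ be the class of $E_l$. It is linear in $l$. By the long exact sequence for $\Ext$, it runs through all functionals that vanish on $W\cdot\HH^0(L)$. The coboundary $\HH^0(L)\to\HH^1(\cO(B))=\HH^0(L)^\vee$ is the bilinear form $(u,u')\mapsto\epsilon_l(uu')$. Choose $u\in\HH^0(L)\setminus W$. Since $h^0(\cO(B))=1$, we have $h^0(E_l)=4$ exactly when $\epsilon_l(u^2)\neq0$. By Step 1, $u^2\notin W\cdot\HH^0(L)$. Hence $Q_l^2\in J$ for all $l$ outside a hyperplane of $\Lambda$, and so for all $l\in\Lambda$.

\emph{Step 3.} By Step 2,
\[
\Big(\sum_{m\notin\{1,2,i,j\}}b_m\,(aQ_{im}+a'Q_{jm})\Big)^2\in J
\]
for all $a,a'\in k^\times$ and $b_m\in k$. Taking coefficients, we see that $J$ contains
\[
Q_{im}^2,\qquad Q_{im}Q_{jm},\qquad Q_{im}Q_{jn}+Q_{in}Q_{jm}
\]
whenever the letters denote distinct indices $\geqslant3$. In particular the sum of any two of $Q_{ij}Q_{mn}$, $Q_{im}Q_{jn}$, $Q_{in}Q_{jm}$ lies in $J$. As $2$ is invertible, each of them does. Thus $I_2I_2\subset J$.
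\end{proof}

\subsection{Trigonal curves and plane quintics}
In this section $g\geqslant5$ and $I$ is not generated by $I_2$. Let $Y$ be the surface of Theorem \ref{thm:petri}(ii), with hyperplane class $h$. If $Y$ is a scroll, let $f$ be the class of a ruling. Then $K_Y=-2h+(g-4)f$, while $C\cdot f=3$ and $C\cdot h=2g-2$ give $C\sim3h-(g-4)f$. For both the scroll and the Veronese surface we obtain
\[
C\sim h-K_Y,\qquad \HH^0(Y,4h-2C)=0 .
\]

\begin{lem}\label{lem:surface}
We have $I_d=J_d+S_{d-2}I_2$ for all $d\geqslant4$.
\end{lem}
\begin{proof}
Since $I$ is generated in degrees $\leqslant3$, it suffices to treat $d=4$. The space $I_4/S_2I_2$ injects into $\HH^0(Y,4h-C)$, so we show that $J_4$ maps onto the latter.

Let $\cP_Y$ be the bundle of first order principal parts of $\cO_Y(h)$. It has rank $3$ and determinant $K_Y+3h\sim4h-C$. The wedge product of jets defines
\[
\beta_Y\colon\ext3V\to\HH^0(Y,4h-C).
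\]
On $C$ there is an exact sequence $0\to\cO_C(h-C)\to\cP_Y|_C\to\cP\to0$. Expanding a $3\times3$ determinant shows that $\beta_Y(\lambda)|_C$ is the image of $\beta(\lambda)$ under $N^\vee(4)\to\cO_C(4h-C)$, after rescaling $\beta_Y$ by a constant. If $\Phi\in J_4$ has $d\Phi=\beta(\lambda)$, then the sections $\Phi|_Y$ and $\beta_Y(\lambda)$ of $\cO_Y(4h-C)$ therefore agree on $C$. They are equal because $\HH^0(Y,4h-2C)=0$. By Proposition \ref{prop:nets}, it remains to prove that $\beta_Y$ is surjective.

The surface $Y$ is the toric surface of a lattice polygon $\Pi$. The monomials $z^m$ with $m\in\Pi\cap\ZZ^2$ form a basis of $V$. The forms $z^m\Omega$, where $\Omega=d\log z_1\wedge d\log z_2$ and $m$ is an interior lattice point of $3\Pi$, form a basis of $\HH^0(Y,K_Y+3h)$. Up to a fixed constant,
\[
\beta_Y(z^{m_1}\wedge z^{m_2}\wedge z^{m_3})=\det(m_2-m_1,\,m_3-m_1)\,z^{m_1+m_2+m_3}\,\Omega .
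\]
So it is enough to write each interior lattice point of $3\Pi$ as such a sum with determinant $\pm1$.

For the Veronese surface, $\Pi$ has vertices $(0,0),(2,0),(0,2)$. Up to the symmetries of $\Pi$, the interior lattice points of $3\Pi$ are
\[
(0,0)+(1,0)+(0,1),\quad(0,0)+(1,0)+(1,1),\quad(1,0)+(0,1)+(1,1).
\]
For a scroll, $\Pi$ has vertices $(0,0),(e,0),(0,1),(e',1)$ with $e,e'\geqslant1$. The interior lattice points of $3\Pi$ at height $1$ are the $(n,1)$ with $0<n<2e+e'$. Since $e'\geqslant1$, each is of the form $(i,0)+(i+1,0)+(i',1)$ with $0\leqslant i<e$ and $0\leqslant i'\leqslant e'$. Height $2$ is symmetric. All these sums have determinant $\pm1$.
\end{proof}

\begin{lem}\label{lem:products}
We have $S_3I_2I_2\subset J$.
\end{lem}
\begin{proof}
Suppose first that $C$ is a plane quintic. Put $U=\HH^0(\cO_{\PP^2}(1))$, so that $V=\Sym^2U$. Identify $\ext2U$ with $U^\vee$. The $2\times2$ minors
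\[
\mu\big((u\wedge u')\cdot(v\wedge v')\big)=(uv)(u'v')-(uv')(u'v)
\]
define a surjection $\mu\colon\Sym^2U^\vee\to I_2$. We represent points of $\PP^2$ by vectors in $U^\vee$. For distinct $p,p'\in C$ put $\xi=\cO_{\PP^2}(1)|_C\otimes\cO(p'-p)$. By Riemann--Roch, the sections of $\xi$ are the linear forms vanishing at $p$, and those of $K\otimes\xi^{-1}$ are the linear forms vanishing at $p'$. So \eqref{eq:Qxi} gives $\mu(p\cdot p')^2\in J$.

This expression is quadratic in each of $p$ and $p'$, and $C$ lies on no conic. Hence $\mu(p\cdot p')^2\in J$ for all $p,p'\in U^\vee$. The products $p\cdot p'$ fill an irreducible cubic hypersurface in $\Sym^2U^\vee$. The quadratic map $z\mapsto\mu(z)^2\in S_4/J_4$ vanishes on it and is therefore zero. Thus $I_2I_2\subset J$.

Now let $Y$ be a scroll. Let $s,s'$ be a basis of $\HH^0(Y,f)$, and put $T=\cO_C(f)$ and $U=\HH^0(Y,h-f)$. Restriction identifies $U$ with $\HH^0(K\otimes T^{-1})$, since it is injective and both spaces have dimension $g-2$. The linear forms $y_u=su$ and $y'_u=s'u$, $u\in U$, span $V$. The quadrics
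\[
q_{uv}=y_uy'_v-y_vy'_u
\]
span $I_2$. We claim that $q_{uv}^2\in J$ for all $u,v\in U$.

Points $z_1,\dots,z_{g-4}$ of $Y$ give evaluation functionals on $U$, each defined up to a scalar. Let $q(z_1,\dots,z_{g-4})$ be the image of their wedge product under $\ext{g-4}U^\vee\cong\ext2U\to I_2$. If the functionals are dependent, it is zero. Otherwise it is a non-zero multiple of $q_{uv}$, where $\langle u,v\rangle$ is their common kernel.

Suppose that the functionals are independent and all $z_n$ lie on $C$. Then $\xi=T(\sum z_n)$ has degree $g-1$ and $\HH^0(K\otimes\xi^{-1})=\langle u,v\rangle$. So $\HH^0(\xi)=\langle s,s'\rangle$ and $Q_\xi=q_{uv}$. By \eqref{eq:Qxi}, we have $q(z_1,\dots,z_{g-4})^2\in J$ on all of $C^{g-4}$. As a function of a single point $z_n\in Y$, each coordinate of this square in $S_4/J_4$ is a section of $2h-2f$. Since $\HH^0(Y,2h-2f-C)=0$, we can free the points one at a time. Hence the square lies in $J$ on all of $Y^{g-4}$.

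A general $u\in U$ vanishes on a section $\Sigma\cong\PP^1$ of the ruling. As $(h-f)^2=g-4$, restriction identifies $U/ku$ with $\HH^0(\Sigma,\cO(g-4))$. A general $v$ therefore has $g-4$ distinct zeros on $\Sigma$, and the elements of $U$ vanishing at them form $\langle u,v\rangle$. This proves the claim for general $u,v$, and so for all $u,v$.

Polarizing the claim gives $q_{ab}q_{ac}\in J$ for all $a,b,c\in U$. Multiplying the identity $y_cq_{ab}+y_aq_{bc}+y_bq_{ca}=0$ by $q_{ce}$, with $e\in U$, we find $y_cq_{ab}q_{ce}\in J$. Fix $a,b,e$ and consider the trilinear map
\[
(u,v,c)\longmapsto y_uy_v\,q_{ab}\,q_{ce}\in S_6/J_6 .
\]
It is symmetric in $u,v$ and alternating in $v,c$. Such a map is zero, because the two transpositions are conjugate and $2$ is invertible. Hence $y_uy_vI_2I_2\subset J$, and likewise $y'_uy'_vI_2I_2\subset J$. In a product of three of the forms $y_u,y'_u$, two factors are of the same kind. The lemma follows.
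\end{proof}

\subsection{Genus $4$}
Let $g=4$ and write $I=(Q,F)$ with $\deg Q=2$ and $\deg F=3$. For $v\in V^\vee$ let $\partial_v$ be the directional derivative, and put
\[
\Phi_v=F\,\partial_vQ-Q\,\partial_vF .
\]
Let $\mathfrak p$ be the ideal generated by the partial derivatives of $Q$. It is $(x_1,\dots,x_4)$ if $Q$ is smooth, and the ideal of the vertex if $Q$ is a cone.

\begin{prop}\label{prop:four}
The space $J_4$ is spanned by $Q^2$ and the $\Phi_v$. We have $J_d=I_d\cap\mathfrak p$ for $d\geqslant8$, and $J_7\neq I_7$.
\end{prop}
\begin{proof}
Applying \eqref{eq:Qxi} to a $g^1_3$ gives $Q^2\in J$. The classes $dQ$ and $dF$ split $N^\vee$ as $K^{-2}\oplus K^{-3}$. Hence $I_d\to\HH^0(N^\vee(d))$ is surjective, and for $d=4$ its kernel is $kQ^2$. We have
\[
d\Phi_v=\partial_vQ\,dF-\partial_vF\,dQ .
\]
This section vanishes at $p\in C$ exactly when $v$ lies on the tangent line at $p$. The same is true of $\beta(\lambda)$, where $\lambda$ spans $\ext3(\ker v)$. For general $v$, both are thus nowhere vanishing sections of the line bundle $\ker(v\colon N^\vee(4)\to K^3)$. So they are proportional, and Proposition \ref{prop:nets} gives $\Phi_v\in J$. By linearity, $\Phi_v\in J$ and $d\Phi_v\in\beta(\ext3V)$ for all $v$.

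No point lies on all tangent lines of $C$ \cite[Theorem IV.3.9]{Har}, so $d\Phi_v\neq0$ for $v\neq0$. Thus $Q^2$ and the $\Phi_v$ span a space of dimension $5$. It is all of $J_4$, since $\dim\Gamma_{00}=5$.

Let $\Phi_1,\dots,\Phi_4$ correspond to the coordinate directions. Euler's formula gives $\sum x_n\Phi_n=-QF$. So $J$ contains $Q^2$, $QF$ and
\[
F^2\partial_vQ=F\Phi_v+QF\,\partial_vF .
\]
Let $d\geqslant8$. If $Q$ is smooth, we get $(I^2)_d\subset J$, and $J_d=I_d$ by Proposition \ref{prop:modI2}. If $Q$ is a cone, we get $I_d=J_d+k\,x^{d-6}F^2$ for any linear form $x\notin\mathfrak p$. Here $J\subset\mathfrak p$, while $F\notin\mathfrak p$ because $C$ is smooth. Hence $J_d=I_d\cap\mathfrak p$.

Finally, for $g=4$ the first map of \eqref{eq:BR} is injective, by comparison of ranks. The image of $J_7$ in $\HH^0(N^\vee(7))$ is that of $\ext3V\otimes\HH^0(K^3)$. Its cokernel is therefore $\HH^1(\cP^\vee\otimes K^3)$, which maps onto $\HH^1(K)\neq0$. As $I_7$ maps onto $\HH^0(N^\vee(7))$, we conclude that $J_7\neq I_7$.
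\end{proof}

\subsection{Finding the quadrics and the cubics}

\begin{thm}\label{thm:eight}
Let $C$ be a non-hyperelliptic curve. Then $J_d=I_d$ for all $d\geqslant8$, unless $g=4$ and $C$ lies on a quadric cone. In that case $J_d$ consists, for $d\geqslant8$, of the elements of $I_d$ vanishing at the vertex. If $g=3$, then $J=I$. If $g=4$, then $J_7\neq I_7$.
\end{thm}
\begin{proof}
For $g=3$ the ideal $I$ is generated by one quartic, and $J_4\neq0$ by Proposition \ref{prop:nets}. The case $g=4$ is Proposition \ref{prop:four}.

Let $g\geqslant5$ and $d\geqslant8$. By Proposition \ref{prop:modI2} we must show that $(I^2)_d\subset J$. If $I$ is generated by quadrics, this is Proposition \ref{prop:squares}. Otherwise, two applications of Lemma \ref{lem:surface} give
\[
(I^2)_d=I_2I_{d-2}+I_3I_{d-3}\subset J_d+I_2I_{d-2}\subset J_d+S_{d-4}I_2I_2 ,
\]
and Lemma \ref{lem:products} finishes the proof.
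\end{proof}

The following description has no exceptional case.

\begin{cor}\label{cor:extract}
Let $C$ be non-hyperelliptic of genus $g\geqslant4$. Then
\begin{equation}\label{eq:I2}
I_2=\{Q\in S_2 : x_1^6\,Q\in S_4J_4\}.
\end{equation}
If $\ell$ is any non-zero partial derivative of an element of $I_2$, then
\begin{equation}\label{eq:I3}
I_3=\{F\in S_3:\ell F\in J_4+S_2I_2\}.
\end{equation}
\end{cor}
\begin{proof}
The right-hand sides lie in $I$, because $I$ is prime, contains $J$, and contains no non-zero linear form. Conversely, $x_1^6I_2\subset J_8$ by Theorem \ref{thm:eight}, since a quadric cone vanishes at its vertex. For $g\geqslant5$ we have $I_4=J_4+S_2I_2$, either trivially or by Lemma \ref{lem:surface}, so this space contains $\ell I_3$. For $g=4$ and $\ell=\partial_vQ$ we have $\ell F=\Phi_v+Q\,\partial_vF$ and $I_3=kF+VQ$.
\end{proof}

\subsection{The hyperelliptic case}\label{subsec:hyp}
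Now let $C$ be arbitrary. Formulas for hyperelliptic curves are classical \cite{Tak,Gua}. We explain how to recognize these curves, and find their branch points, from the forms $H_\chi$ alone.

By Lemma \ref{lem:kempf}, $H_\chi\neq0$ exactly when $h^0(\kappa_\chi)=1$. The divisor of $H_\chi$ is then twice the member of $|\kappa_\chi|$. So the non-zero $H_\chi$ define distinct points of $|K|$, one for each theta characteristic with $h^0=1$. Call a line in $|K|$ \emph{full} if it contains at least $g+4$ of these points.

\begin{lem}\label{lem:hyp}
A full line exists if and only if $C$ is hyperelliptic. In that case the branch points of $C$ are, in a suitable coordinate, cross-ratios of points $H_\chi$ on full lines.
\end{lem}
\begin{proof}
Suppose that $C$ is not hyperelliptic, and take a line containing $n\geqslant2$ of the points. Its base divisor is divisible by $2$, so it defines a map $C\to\PP^1$ with $n$ fibers divisible by $2$. As the characteristic is not $2$, we may remove a power of the Frobenius map of $\PP^1$ and assume that the map is separable. Its degree is $2r$ with $r\geqslant2$. The Riemann--Hurwitz formula gives $nr\leqslant2g-2+4r$, so $n\leqslant g+3$.

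Suppose that $C$ is hyperelliptic. Identify $V$ with the binary forms of degree $g-1$, and let $e_1,\dots,e_{2g+2}$ be linear forms defining the branch points. The theta characteristics with $h^0=1$ are the sums of $g-1$ distinct Weierstrass points. So our points are the products $H_T=\prod_{i\in T}e_i$ with $|T|=g-1$. Let $r=|T\setminus T'|\geqslant 1$. The points on the line through $H_T$ and $H_{T'}$ correspond to pairwise disjoint $r$-element subsets of the complement of $T\cap T'$. There are at most $(g+3+r)/r$ of them, with equality if $r=1$. Hence this line is full exactly when $r=1$.

Fix one point $H_T$. The full lines through it are $\Lambda_i=\{e\,H_T/e_i: e\text{ linear}\}$ for $i\in T$. Each is a copy of $\PP^1$, on which $H_T$ marks $e_i$ and the other points mark the $e_j$ with $j\notin T$. Two points other than $H_T$, on different lines $\Lambda_i$, mark the same $e_j$ exactly when they span a full line. This matches the markings of the different lines. Choose three indices $j\notin T$, and give each $\Lambda_i$ the coordinate in which the three corresponding points are $0,1,\infty$. The coordinates of the marked points are then the $2g+2$ branch points.
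\end{proof}

\section{Explicit formulas}\label{sec:formulas}

\subsection{The formulas}
\begin{overview}\label{overview}
The input is the list of theta constants of $C$. Whenever a basis or a solution is to be chosen, any choice is allowed.
\begin{enumerate}[(1)]
\item Compute $t$ by \eqref{eq:t}, the quadrics $\sR$ by \eqref{eq:riemann}, and their Jacobian matrix $\sM$ at $t$.
\item Find a basis $v_1,\dots,v_g$ of $\Aff^-\cap\ker\sM$. Put $X^{(1)}=\sum x_nv_n$ and compute the $H_\chi$ by \eqref{eq:HG}. If there is a full line, read off the finite branch points $\lambda_1,\dots,\lambda_{2g+1}$ as in Lemma \ref{lem:hyp} and return $y^2=\prod(x-\lambda_i)$.
\item Solve $\sM X^{(2)}=-\sR(X^{(1)})$ for $X^{(2)}\in\Aff^+\otimes S_2$.
\item Solve $\sM X^{(3)}=-\sR(X^{(1)},X^{(2)})$ for $X^{(3)}\in\Aff^-\otimes S_3$, and compute the $G_\chi$ by \eqref{eq:HG}.
\item Find a basis $c^{(1)},\dots,c^{(m)}$ of the solutions of $\sum c_\chi H_\chi^2=0$, and put
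\[
\Psi_\nu=\sum_\chi c^{(\nu)}_\chi H_\chi G_\chi .
\]
If $g=3$, return a non-zero $\Psi_\nu$.
\item Solve the homogeneous linear system
\[
x_1^6\,Q=\sum_\nu B_\nu\Psi_\nu,\qquad Q\in S_2,\ B_\nu\in S_4 .
\]
Let $Q_1,\dots,Q_n$ be a basis of the quadrics $Q$ that occur, and let $\ell$ be a non-zero partial derivative of $Q_1$.
\item Solve the homogeneous linear system
\[
\ell F=\sum_\nu b_\nu\Psi_\nu+\sum_i R_iQ_i,\qquad F\in S_3,\ b_\nu\in k,\ R_i\in S_2 .
\]
Return $Q_1,\dots,Q_n$ and a basis of the cubics $F$ that occur.
\end{enumerate}
\end{overview}

\begin{thm}\label{thm:main}
Let $C$ be any smooth projective curve of genus $g\geqslant2$ over an algebraically closed field of characteristic $\neq2$. Applied to the theta constants of $C$, the formulas of Overview \ref{overview} return a Weierstrass equation if $C$ is hyperelliptic, and generators of the canonical ideal otherwise. They involve only elementary arithmetic and the solution of linear systems.
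\end{thm}
\begin{proof}
Lemma \ref{lem:jets} shows that steps (2)--(4) can be carried out, and Lemma \ref{lem:hyp} settles the hyperelliptic case. In the other case the $\Psi_\nu$ span $J_4$, by Proposition \ref{prop:J4}. For $g=3$ we conclude by Theorem \ref{thm:eight}. For $g\geqslant4$, steps (6) and (7) compute $I_2$ and $I_3$ by Corollary \ref{cor:extract}. These generate $I$ by Theorem \ref{thm:petri}(i).
\end{proof}

\subsection{Discussion}
\begin{rem}
For a curve known to be non-hyperelliptic the test in step (2) can be omitted, and each of the steps (2)--(7) is a single linear system. All systems can be solved over the field generated by the theta constants, so no field extension occurs, even in intermediate steps. Their sizes are bounded by a polynomial in $2^g$, that is, in the size of the input. We have not implemented the formulas.
\end{rem}

\begin{rem}
Step (2) takes the place of Jacobi's derivative formula. In every genus, a quotient of two Jacobian nullvalues is the quotient of the corresponding $g\times g$ minors of the coefficient matrix of the $H_\chi$.
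\end{rem}

\begin{rem}
It is conjectured in \cite[\S4.2]{HPS} that the Prym method succeeds for every non-hyperelliptic curve of genus $4$ in characteristic $\neq2$, for a suitable two-torsion point. Theorem \ref{thm:main} gives the reconstruction that this conjecture would provide. It does not decide whether that particular method always succeeds.
\end{rem}

\section{Examples}\label{sec:examples}

\begin{example}
For $g=4$ the $H_\chi$ are the $120$ tritangent planes, and the $\Psi_\nu$ span a space of dimension $5$. After passing to a basis of this space, step (6) has $165$ equations in $185$ unknowns, and step (7) has $35$ equations in $35$ unknowns.
\end{example}

\begin{example}
In characteristic $3$, the curve $w^3+w+x^5=0$ has genus $4$. Its canonical model is given by
\[
Q=x_1x_3-x_2^2,\qquad F=x_4^3+x_1^2x_4+x_2x_3^2 .
\]
By Proposition \ref{prop:four}, in these coordinates $J_4$ is spanned by $Q^2$ and
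\[
\begin{aligned}
\Phi_1&=x_3F+x_1x_4Q,&\qquad \Phi_2&=x_2F-x_3^2Q,\\
\Phi_3&=x_1F+x_2x_3Q,& \Phi_4&=-x_1^2Q .
\end{aligned}
\]
All five quartics vanish at the vertex $(0:0:0:1)$, so they do not cut out the curve. Step (6) nevertheless finds $Q$, through $x_1^6Q=-x_1^4\Phi_4$. With $\ell=\partial Q/\partial x_3=x_1$, step (7) finds $F$ through $x_1F=\Phi_3-x_2x_3Q$.
\end{example}

\begin{thebibliography}{Kem89}

\bibitem[ACE]{ACE} D. Agostini, T. \"O. \c{C}elik, D. Eken, \emph{Numerical reconstruction of curves from their Jacobians}, arXiv:2103.03138.

\bibitem[BD]{BD} A. Beauville, O. Debarre, \emph{Sur les fonctions th\^eta du second ordre}, in: Arithmetic of complex manifolds, Lecture Notes in Math. 1399, Springer, 1989, 27--39.

\bibitem[BV]{BV} S. Brivio, A. Verra, \emph{The theta divisor of $SU_C(2,2d)^s$ is very ample if $C$ is not hyperelliptic}, Duke Math. J. 82 (1996), 503--552.

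\bibitem[CL]{CL} T. \"O. \c{C}elik, D. Lehavi, \emph{Reconstruction of curves from their theta hyperplanes in genera $6$ and $7$}, arXiv:2401.02235.

\bibitem[Dub]{Dub} B. A. Dubrovin, \emph{Theta functions and non-linear equations}, Russian Math. Surveys 36 (1981), no. 2, 11--92.

\bibitem[GG]{GG} B. van Geemen, G. van der Geer, \emph{Kummer varieties and the moduli spaces of abelian varieties}, Amer. J. Math. 108 (1986), 615--641.

\bibitem[GI]{GI} B. van Geemen, E. Izadi, \emph{The tangent space to the moduli space of vector bundles on a curve and the singular locus of the theta divisor of the Jacobian}, J. Algebraic Geom. 10 (2001), 133--177.

\bibitem[Gua]{Gua} J. Gu\`ardia, \emph{Jacobian Nullwerte, periods and symmetric equations for hyperelliptic curves}, Ann. Inst. Fourier 57 (2007), 1253--1283.

\bibitem[HPS]{HPS} J. Hanselman, A. Pieper, S. Schiavone, \emph{Equations of genus $4$ curves from their theta constants}, arXiv:2402.03160.

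\bibitem[Har]{Har} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem[Iza]{Iza} E. Izadi, \emph{Fonctions th\^eta du second ordre sur la jacobienne d'une courbe lisse}, Math. Ann. 289 (1991), 189--202.

\bibitem[Kem73]{Kem73} G. Kempf, \emph{On the geometry of a theorem of Riemann}, Ann. of Math. 98 (1973), 178--185.

\bibitem[Kem89]{Kem89} G. Kempf, \emph{Linear systems on abelian varieties}, Amer. J. Math. 111 (1989), 65--94.

\bibitem[KS]{KS} G. Kempf, F.-O. Schreyer, \emph{A Torelli theorem for osculating cones to the theta divisor}, Compositio Math. 67 (1988), 343--353.

\bibitem[Le4]{Le4} D. Lehavi, \emph{Effective reconstruction of generic genus $4$ curves from their theta hyperplanes}, Int. Math. Res. Not. (2015).

\bibitem[Le5]{Le5} D. Lehavi, \emph{Effective reconstruction of generic genus $5$ curves from their theta hyperplanes}, Exp. Math.

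\bibitem[Mum]{Mum} D. Mumford, \emph{On the equations defining abelian varieties. I}, Invent. Math. 1 (1966), 287--354.

\bibitem[Pau]{Pau} C. Pauly, \emph{On cubics and quartics through a canonical curve}, arXiv:math/0304422.

\bibitem[PP]{PP} C. Pauly, E. Previato, \emph{Singularities of $2\Theta$-divisors in the Jacobian}, Bull. Soc. Math. France 129 (2001), 449--485; section numbers refer to arXiv:math/9803013.

\bibitem[Rat]{Rat} J. Rathmann, \emph{The uniform position principle for curves in characteristic $p$}, Math. Ann. 276 (1987), 565--579.

\bibitem[SD]{SD} B. Saint-Donat, \emph{On Petri's analysis of the linear system of quadrics through a canonical curve}, Math. Ann. 206 (1973), 157--175.

\bibitem[Tak]{Tak} K. Takase, \emph{A generalization of Rosenhain's normal form for hyperelliptic curves with an application}, Proc. Japan Acad. Ser. A 72 (1996), 162--165.

\bibitem[Wel]{Wel} G. E. Welters, \emph{The surface $C-C$ on Jacobi varieties and 2nd order theta functions}, Acta Math. 157 (1986), 1--22.

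\end{thebibliography}
\end{document}
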